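# On the size of the torsion subgroup of the abelianized Johnson kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a surface of genus $g\ge 6$ with at most one boundary component, the abelianization of the Johnson kernel has torsion. Faes and Massuyeau bounded the order of the torsion subgroup from below by $2^{P(g)}$, with $P$ cubic. We prove that this order is $2^{\frac23g^4+O(g^3)}$, and that it is a power of $2$ for $g\ge12$. Most of the torsion comes from the fourth term of the lower central series of the Torelli group.

## 1. Introduction

Let $\Sigma$ be an oriented surface of genus $g\ge 3$, compact and connected, with one boundary component, and put $H=H_1(\Sigma;\mathbb Z)$. We write $\mathcal M$ for its mapping class group and $\mathcal M[k]$ for the Johnson filtration. Thus $\mathcal I=\mathcal M[1]$ is the Torelli group and $\mathcal K=\mathcal M[2]$ is the Johnson kernel. A hat denotes the corresponding object for the closed surface $\widehat\Sigma$ obtained by capping $\partial\Sigma$. Lower central series are denoted by $\Gamma_n$, and $\mathcal K'=[\mathcal K,\mathcal K]$.

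Johnson computed $\mathcal I_{\rm ab}$ over the integers [Jo]. The group $\mathcal K_{\rm ab}$ is less well understood. It is finitely generated [EH, CEP, Ga], and Ershov and He showed that it is a nilpotent $\mathbb Z[\mathcal I]$-module for $g\ge12$ [EH]. For $g\ge6$ its rationalization was computed by Dimca–Hain–Papadima and Morita–Sakasai–Suzuki in the closed case [DHP, MSS], and by Faes–Massuyeau in the bordered case [FM].

Torsion in $\widehat{\mathcal K}_{\rm ab}$ was discovered by Nozaki, Sato and Suzuki [NSS]. Faes and Massuyeau [FM] treated both surfaces and proved, for $g\geq 6$, that
$$\log_2|\operatorname{Tors}\mathcal K_{\rm ab}|\ge\tfrac83(g^3-g),\qquad \log_2|\operatorname{Tors}\widehat{\mathcal K}_{\rm ab}|\ge\tfrac13(g^3-4g).$$
Their invariant vanishes on $\Gamma_4\mathcal I$, and they left open whether $\Gamma_4\mathcal I\subset\mathcal K'$. Recently Faes, Massuyeau and Sato exhibited an explicit quotient of $\operatorname{Tors}(\Gamma_3\mathcal I/\Gamma_4\mathcal I)$, again of cubic dimension over $\mathbb Z/2$ [FMS2]. Our first result shows that more torsion lies one step deeper.

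**Theorem A.** *Let $g\ge6$. The images of $\Gamma_4\mathcal I$ in $\mathcal K_{\rm ab}$ and in $\widehat{\mathcal K}_{\rm ab}$ are finite groups that surject onto $(\mathbb Z/2)^{16\binom g4}$. Moreover,*
$$\log_2|\operatorname{Tors}\mathcal K_{\rm ab}|\ge16\tbinom g4+\tfrac83(g^3-g),\qquad \log_2|\operatorname{Tors}\widehat{\mathcal K}_{\rm ab}|\ge16\tbinom g4+\tfrac13(g^3-4g).$$

The other two results bound the torsion from above. To our knowledge, neither the primes that occur nor the order of growth had been determined.

**Theorem B.** *For $g\ge12$, the torsion subgroups of $\mathcal K_{\rm ab}$ and $\widehat{\mathcal K}_{\rm ab}$ are $2$-groups. For $g\ge15$, we have $\Gamma_5\mathcal I\subset\mathcal K'$, and likewise for $\widehat\Sigma$.*

**Theorem C.** *As $g\to\infty$, both torsion subgroups have order $2^{\frac23g^4+O(g^3)}$ and bounded exponent.*

Since $16\binom g4=\frac23g^4+O(g^3)$, the leading term in Theorem A is optimal.

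Theorem A rests on a homomorphism $F$ constructed in §2. We start from the contraction that underlies the traces of Morita and of Enomoto–Satoh [ES]; Faes [Fa] has used refinements of these traces modulo $2$ to study Johnson cokernels. The new point is to consider words up to *even* rotations only.

For the upper bounds, we study in §3 an integral form of the Koszul module of [DHP, PS]. Its elements are described by trivalent graphs, as in [CKV, KRW] over $\mathbb Q$, and we exploit commuting generators in the spirit of [EH, CEP]. One further relation, which comes from separating twists, is needed to reach the constant $\frac23$. It is established in §4, where the theorems are proved.

## 2. The fourth Johnson homomorphism and the map $F$

### 2.1. Trees and weights

Fix a basis $a_1,b_1,\dots,a_g,b_g$ of $H$ that is symplectic for the intersection form, with $\omega(a_i,b_i)=1$. Its elements are called *letters*. The letters $a_i,b_i$ are *dual* and have *index* $i$. Give them the *weights* $e_i,-e_i\in\mathbb Z^g$. The *size* of a weight $\lambda$ is $|\lambda|=\sum|\lambda_i|$. Put $\varepsilon_m=e_1+\dots+e_m$, and let $\Omega$ be the set of the $16\binom g4$ weights $\pm e_i\pm e_j\pm e_k\pm e_l$ with $i<j<k<l$.

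Let $\mathfrak L$ be the free Lie ring on $H$, viewed inside the tensor algebra. Let $\mathsf D_k$ be the group of its derivations of degree $k$ that kill $\omega=\sum[a_i,b_i]$. The Johnson homomorphisms $\tau_k:\mathcal M[k]\to\mathsf D_k$ take commutators to brackets, and $\tau_1$ identifies $\mathcal I/\mathcal K$ with $U:=\Lambda^3H$.

We use the group $\mathcal T_k$ of $H$-colored trees with $k$ nodes, modulo AS, IHX and multilinearity [FM, §2.1]. A tree $Y$ defines the derivation
$$h\longmapsto\sum_v\omega(\operatorname{col}(v),h)\operatorname{brack}(Y_v),$$
where $v$ runs over the leaves and $\operatorname{brack}(Y_v)$ is the Lie bracket read from the root $v$. The bracket of two trees is the sum of all gluings of one pair of leaves, weighted by $\omega$. We write $(p|x_1\cdots x_k|q)$ for the tree which, rooted at its leaf $p$, reads $[x_1,[\dots,[x_k,q]]]$.

Let $d:\mathcal K\to\mathbb Z$ be Morita's core of the Casson invariant. It is $\mathcal M$-invariant and kills $\Gamma_3\mathcal I$. Its closed analogue $\widehat d$ equals $-\frac{2g+1}{12}d$ on $\mathcal M[3]$. For $g\ge6$, we have [FM, Theorems 3.1 and 3.2]
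$$\operatorname{Tors}\mathcal K_{\rm ab}=(\mathcal M[4]\cap\ker d)/\mathcal K',\qquad \operatorname{Tors}\widehat{\mathcal K}_{\rm ab}=(\widehat{\mathcal M}[4]\cap\ker\widehat d)/\widehat{\mathcal K}'.\tag{2.1}$$

### 2.2. The map $F$ in the bordered case

For a tensor $t$ without constant term, write $t=\sum_x(\partial_xt)\,x$, where $x$ runs over the letters. The *contraction* of $\phi\in\mathsf D_k$ is
$$C(\phi)=\sum_x\partial_x\phi(x)\in H^{\otimes k}.$$
It does not depend on the basis. Let $\rho$ be the rotation $xyzu\mapsto yzux$ of $H^{\otimes4}$, and put
$$Z=\mathfrak L_4+(1-\rho^2)H^{\otimes4}.$$

**Lemma 2.1.** *We have $C\tau_4(\mathcal K')\subset Z$.*

*Proof.* The Leibniz rule gives $\partial_x\phi(t)=\phi(\partial_xt)+\sum_y\partial_yt\cdot\partial_x\phi(y)$. Hence
$$C([\phi,\psi])=\phi(C\psi)-\psi(C\phi)+\sum_{x,y}[\partial_y\psi(x),\partial_x\phi(y)].$$
If $\phi,\psi\in\mathsf D_2$, the last sum lies in $[H^{\otimes2},H^{\otimes2}]=(1-\rho^2)H^{\otimes4}$. It therefore suffices to show that $C\tau_2(\mathcal K)\subset\mathfrak L_2$.

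The group $\mathcal K$ is generated by separating twists [Jo]. Consider a curve bounding a subsurface of genus $h$, with homology $V$ and symplectic element $\omega_V$. Up to sign, $\tau_2$ of its twist is $[\omega_V,-]$ on $V$ and zero on $V^\perp$. The contraction of this derivation is $2h\,\omega_V-\sum_xx\,\partial_x\omega_V=(2h+1)\omega_V\in\mathfrak L_2$. ∎

Let $\lambda\in\Omega$, and let $x_1,\dots,x_4$ be the letters, ordered by index, whose weights add up to $\lambda$. The words of length four and weight $\lambda$ are the permutations of $x_1x_2x_3x_4$. Define $f_\lambda:H^{\otimes4}\to\mathbb Z/2$ by setting $f_\lambda(w)=1$ on the six words $w$ of weight $\lambda$ such that

- $x_1$ is in position $1$ or $3$, and
- $x_2,x_3,x_4$ occur in this cyclic order,

and $f_\lambda(w)=0$ on all other words.

**Lemma 2.2.** *The map $f_\lambda$ vanishes on $Z$.*

*Proof.* Clearly $f_\lambda\rho^2=f_\lambda$. For a word $w$ of weight $\lambda$, we have $f_\lambda((1-\rho)w)=1$ exactly when $x_2,x_3,x_4$ occur in $w$ in this cyclic order. Now
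$$[x,[y,[z,u]]]=(1-\rho)\big((xyzu+xuzy)-(xyuz+xzuy)\big).$$
In each inner parenthesis the two words have opposite cyclic orders. So $f_\lambda$ takes the value $1+1=0$. ∎

We obtain a homomorphism
$$F=(f_\lambda\circ C\circ\tau_4)_{\lambda\in\Omega}:\ \mathcal M[4]/\mathcal K'\longrightarrow(\mathbb Z/2)^\Omega.$$

### 2.3. The map $F$ in the closed case

Let $\Pi=\ker(\mathcal M\to\widehat{\mathcal M})$ and $\widehat\pi=\pi_1(\widehat\Sigma)$. The group $\Pi$ acts on $\widehat\pi$ by inner automorphisms. This defines a surjection $\Pi\to\widehat\pi$, whose kernel is generated by the boundary twist $T_\partial$. We have $\tau_1(\Pi)=\omega\wedge H$ and $\tau_2(T_\partial)=\pm[\omega,-]$. The graded Lie ring of $\widehat\pi$ is $\mathfrak L/\langle\!\langle\omega\rangle\!\rangle$ [La], and it has trivial center (see [As]).

**Lemma 2.3.** *The map $F$ vanishes on $\Pi\cap\mathcal M[4]$. Hence it factors through the image of $\mathcal M[4]$ in $\widehat{\mathcal K}_{\rm ab}$.*

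*Proof.* By triviality of the center, an element of $\Pi\cap\mathcal M[4]$ maps into $\Gamma_4\widehat\pi$. It thus lies in $\Gamma_4\Pi\cdot\langle T_\partial\rangle$, and in fact in $\Gamma_4\Pi$ since $\tau_2(T_\partial)\ne0$. The trees with an $\omega$-vertex span a Lie ideal [FM, §2.5]. So $\tau_4(\Gamma_4\Pi)$ is contained in the span of the elements $Y$ obtained by gluing $\omega$ to the root of a Lie monomial $t$ in four letters. To compute $f_\lambda C(Y)$, we may assume that these letters are $x_1,\dots,x_4$. We work modulo $2$.

The two leaves of $\omega$ contribute the derivation $[t,-]$, whose contraction is $2g\,t-\rho^{-1}t$.

For each $\ell$, write $t=[y_r,[\dots,[y_1,x_\ell]]]$, where the $y_i$ are Lie monomials in the other three letters. The leaf $x_\ell$ contributes the derivation that sends the dual of $x_\ell$ to $[y_1,[\dots,[y_r,\omega]]]$ and kills the other letters. Its contraction is $y_1\cdots y_rx_\ell$. Lie elements are invariant under reversal of words modulo $2$, so this is the reversal of $x_\ell\,\partial_{x_\ell}t$. Summing over $\ell$ gives the reversal of $\rho^{-1}t$, which is $\rho t$.

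Thus $C(Y)\equiv(1-\rho^2)\rho^{-1}t$, and $f_\lambda C(Y)=0$. ∎

## 3. On the graded abelianization of the Johnson kernel

In this section $G$ is the group scheme $\mathrm{Sp}_{2g}$, over $\mathbb Z$ or over an algebraically closed field $\Bbbk$, and $G$-modules are rational. Submodules are therefore graded by weight and stable under the Lie algebra of $G$. For $i\ne j$, the latter contains the operator $X_{ij}$ that sends $a_i\mapsto a_j$ and $b_j\mapsto-b_i$, and kills the other letters.

### 3.1. The module $W$

Put $A=\mathcal K_{\rm ab}$, a module over $\mathbb Z[U]$. For $n\ge2$, let $A_n$ be the image of $\Gamma_n\mathcal I$ in $A$, and let $N_n=A_n/A_{n+1}$. Then $A_{n+1}=JA_n$, where $J$ is the augmentation ideal.

Faes, Massuyeau and Sato proved that $\Gamma_2\mathcal I/\Gamma_3\mathcal I$ is torsion-free [FMS1]. By work of Morita and Hain, $(d,\tau_2)$ is rationally injective on this group (see [FM, §3.2]), so it is injective. It follows that $\mathcal K'\subset\Gamma_3\mathcal I$. It also follows that the commutator identifies $N_2=\Gamma_2\mathcal I/\Gamma_3\mathcal I$ with $\Lambda^2U/Q$, for a saturated $\mathrm{Sp}(H)$-stable subgroup $Q$.

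By Zariski density, $Q$ is a $G$-submodule and $d$ vanishes on the non-zero weights of $\Lambda^2U$. So *an element of non-zero weight lies in $Q$ as soon as its bracket in $\mathcal T_2=S^2(\Lambda^2H)/\Lambda^4H$ vanishes*. This bracket and the IHX relation are given by
$$[x_1\wedge x_2\wedge x_3,\,y_1\wedge y_2\wedge y_3]=\sum_{i,j\in\mathbb Z/3}\omega(x_i,y_j)\,(x_{i+1}\wedge x_{i+2})(y_{j+1}\wedge y_{j+2}),\tag{3.1}$$
$$(x\wedge y)(z\wedge w)+(y\wedge z)(x\wedge w)+(z\wedge x)(y\wedge w)=0.\tag{3.2}$$

Let $W=\bigoplus_{n\ge2}W_n$ be the graded $S(U)$-module generated by $W_2=\Lambda^2U/Q$, subject to the Jacobi relation
$$u[v,w]+v[w,u]+w[u,v]=0\qquad(u,v,w\in U).$$
Each $W_n$ is a $G$-module. The Hall–Witt identity gives $\mathrm{Sp}(H)$-equivariant surjections $W_n\to N_n$, under which multiplication by $u$ corresponds to the action of $u-1\in J$.

### 3.2. Generic monomials and graphs

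A word is *generic* if its letters are distinct. Its *legs* are the letters whose duals do not occur in it.

**Lemma 3.1.** *Let $g\ge m$. The weight-$\lambda$ part of $H^{\otimes m}$ lies in the $G$-submodule generated by the generic words with at least $|\lambda|$ legs.*

*Proof.* We use descending induction on the number of distinct letters of a word $z$, for all weights at once. A generic word of weight $\lambda$ has $|\lambda|$ legs. Otherwise some letter, say $a_i$, is repeated, and some index $j$ is unused. Change one $a_i$ into $a_j$ to obtain $z'$. Then $z=X_{ji}z'+\sum z''$, where each $z''$ is obtained from $z'$ by changing one $b_i$ into $b_j$. The words $z'$ and $z''$ have more distinct letters than $z$, and their weights have size at least $|\lambda|$. ∎

From now on assume $g\ge3n$ when dealing with $W_n$. The image of a generic word under $H^{\otimes3n}\twoheadrightarrow W_n$ is a *generic monomial* $u_1\cdots u_{n-2}[u_{n-1},u_n]$. Its *graph* has the $u_i$ as trivalent vertices, with one edge for each pair of dual letters; the remaining half-edges are the legs. Loops and multiple edges are allowed.

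For vertices $u,v$ of such a graph, let $\langle u,v\rangle\in W_n$ be $[u,v]$ times the product of the other vertices. By (3.1), it vanishes if $u$ and $v$ are not adjacent. The Jacobi relation and (3.2) give the following rules.

**(G1)** The element $\langle u,v\rangle$ depends only on the components of $u$ and $v$ in the complementary graph, and vanishes if they coincide. Thus all $\langle u,v\rangle$ vanish unless the graph contains a spanning complete bipartite graph.

**(G2)** Suppose $u,v$ have no loops and are joined by exactly one edge. Then $\langle u,v\rangle$ is a signed sum of the two monomials $\langle u',v'\rangle$ obtained by regrouping their four outer half-edges.

Now let $V$ be a quotient of $W_n$, possibly after extension of scalars, in which all generic monomials with more than $m$ legs vanish. The next lemma and the next two rules concern monomials with $m$ legs in $V$.

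**Lemma 3.2.** *Such a monomial does not depend on the indices given to its edges. It changes sign when an edge is reversed, that is, when its two letters are exchanged.*

*Proof.* Take an edge $(a_i,b_i)$ and an unused index $j$. Replacing the edge by $(a_i,b_j)$ gives a monomial with $m+2$ legs, which is zero. Applying $X_{ij}$ shows that $(a_i,b_i)$ may be replaced by $(a_j,b_j)$. Similarly, start from $(a_i,a_j)$ and apply the operator $a_i\mapsto b_j$, $a_j\mapsto b_i$. This shows that $(a_i,b_i)$ may be replaced by $(b_j,-a_j)$. Successive moves of these two kinds prove the lemma. ∎

**(G3)** Suppose $u,v$ are joined by exactly one edge and have a common neighbor $w$. Then $2\langle u,v\rangle=\pm\langle u',v'\rangle$, where $v'$ is joined to $w$ by a double edge and $u'$ carries the other two outer half-edges.

Indeed, write $[u,v]=(e\wedge x)(y\wedge f)$, where $e,f$ are the half-edges going to $w$. We may take both to be of the form $a_i$. By (3.2),
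$$(e\wedge x)(y\wedge f)-(f\wedge x)(y\wedge e)=-(x\wedge y)(e\wedge f).$$
Exchanging the indices of $e$ and $f$ exchanges the two products on the left and changes the sign of $w$.

**(G4)** Suppose $v$ has a loop and its neighbor $u$ has none. Then $2\langle u,v\rangle=\pm2\langle u',v'\rangle$, where $u',v'$ are joined by a double edge and each carries one of the outer half-edges $z,w$ of $u$.

Indeed, put $h_i(z,w)=(z\wedge a_i)(b_i\wedge w)$. Then (3.1) and (3.2) give
$$(a_i\wedge b_i)(z\wedge w)=h_i(w,z)-h_i(z,w),$$
$$D(z,w):=[z\wedge a_i\wedge a_j,\,b_j\wedge b_i\wedge w]=h_i(z,w)+h_j(z,w).$$
So the loops of indices $i$ and $j$ add up to $D(w,z)-D(z,w)$. After multiplication by the other vertices, Lemma 3.2 identifies the two loops, and identifies $D(w,z)$ with $-D(z,w)$.

To count dimensions we use the representation theory of $G$ over $\Bbbk$, for which we refer to [Ja, II.4 and II.A]. Let $H^{[m]}\subset H^{\otimes m}\otimes\Bbbk$ be the submodule generated by $a_1\otimes\dots\otimes a_m$, with $g\ge m$. In characteristic zero it is the space of traceless tensors.

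**Lemma 3.3.** *The dimension of $H^{[m]}$ does not depend on $\Bbbk$. If $V$ is finite-dimensional with all weights of size at most $m$, then evaluation gives $\operatorname{Hom}_G(H^{[m]},V)\simeq V_{\varepsilon_m}$.*

*Proof.* The dominant weights of size at most $m$ form a saturated set. Over the corresponding generalized Schur algebra, the functor $V\mapsto V_{\varepsilon_m}$ is represented by a projective module $P$, generated by a vector of weight $\varepsilon_m$. The module $P$ has a Weyl filtration in which $\Delta(\lambda)$ occurs $\dim\nabla(\lambda)_{\varepsilon_m}$ times. This multiplicity is zero if $|\lambda|<m$, and is the number $f^\lambda$ of standard tableaux if $|\lambda|=m$.

The module $H^{\otimes m}\otimes\Bbbk$ also has a Weyl filtration, with the same multiplicities as in characteristic zero. These equal $f^\lambda$ when $|\lambda|=m$. We may order the filtration so that the factors with $|\lambda|=m$ form a submodule. This submodule has dimension $\dim P$ and is generated by weight vectors of size $m$. By Lemma 3.1 it lies in $H^{[m]}$. So the surjection $P\to H^{[m]}$ is bijective. ∎

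For $m\equiv n\pmod 2$, let $V^m\subset W_n\otimes\Bbbk$ be the submodule generated by the generic monomials with at least $m$ legs. Let $\mathcal G_m\subset V^m/V^{m+2}$ be the span of those with legs $a_1,\dots,a_m$. It is an $\mathfrak S_m$-module that generates $V^m/V^{m+2}$ over $G$. By Lemma 3.2, its dimension is bounded independently of $g$. Lemmas 3.1 and 3.3 give a surjection of $G$-modules
$$\mathcal G_m\otimes_{\mathfrak S_m}H^{[m]}\twoheadrightarrow V^m/V^{m+2}.\tag{3.3}$$
In particular $\dim V^m/V^{m+2}=O(g^m)$.

### 3.3. Degrees four and five

Consider the graph with four legs that consists of a triangle and a fourth vertex $r$ attached to one corner $c$. We call $\langle c,r\rangle$ a *$\delta$-monomial*.

**Proposition 3.4.** *For $g\ge12$, the group $W_4$ is a finite $2$-group, of exponent bounded independently of $g$. Moreover:*

1. *modulo $\delta$-monomials, the weight space $(W_4)_{\varepsilon_4}$ has order at most $2$;*
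2. *the sum of the weight spaces $(W_4)_\lambda$ with $\lambda\notin\Omega$ has $O(g^3)$ generators.*

*Proof.* By (G1), we only need to consider two kinds of graphs: *stars*, in which a vertex $c$ is adjacent to the three others $p,q,r$, and $4$-cycles without chords. Graphs whose underlying simple graph is a path contribute nothing.

Suppose that no two of $p,q,r$ are adjacent and that $r$ has no loop. Then (G2) on the edge $cr$ produces paths, so the monomial vanishes over $\mathbb Z$. In particular, all generic monomials with more than four legs vanish in $W_4$.

Next take a $4$-cycle $v_1v_2v_3v_4$ with legs $x,y,z,w$, its edges and vertices being oriented coherently. Put $\sigma(x,y,z,w)=\langle v_1,v_2\rangle$. By (G1) and Lemma 3.2,
$$\sigma(y,z,w,x)=\langle v_2,v_3\rangle=-\sigma(x,y,z,w).$$
By (G2), the difference $\sigma(x,y,z,w)-\sigma(y,x,z,w)$ is a $\delta$-monomial up to sign. These two relations imply that
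$$\text{modulo $\delta$-monomials, $\sigma$ is symmetric and $2\sigma=0$.}\tag{3.4}$$

We now show that all generic monomials vanish in $W_4\otimes\mathbb Z[\frac12]$, by descending induction on the number of legs. The remaining cases are as follows.

(a) *Stars with loops at $p,q,r$.* Rule (G4) produces a path.

(b) *Stars in which the only adjacency among $p,q,r$ is a simple edge $pq$.* Up to sign the only monomial is $\langle c,p\rangle=\langle c,r\rangle$, and (G3) on $cp$ produces a path. This covers the $\delta$-monomials, hence also $\sigma$ by (3.4).

(c) *The $4$-cycle with one double side.* It arises by (G4) from case (b) with a loop at $r$.

(d) *The $4$-cycle with two double sides.* Take the vertices
$$a_1\wedge a_2\wedge a_5,\quad b_1\wedge b_2\wedge a_6,\quad b_6\wedge a_3\wedge a_4,\quad b_5\wedge b_3\wedge b_4.$$
Reverse the edges $1,2,3,4$ and exchange the indices $5,6$. This gives $\langle v_1,v_2\rangle=\langle v_2,v_1\rangle$, so the monomial vanishes.

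(e) *Stars with a double edge $pq$.* Apply (G2) to $cr$, or (G4) if $r$ has a loop. This leads to (c) or (d).

(f) *Stars with at least two adjacent pairs among $p,q,r$.* Every edge is simple and lies in a triangle. Rule (G3) leads to graphs with a double edge, which have all been treated.

By Lemma 3.1, $W_4$ is a finite $2$-group. A word of length $12$ involves at most $12$ indices, so $W_4$ is generated by images of the corresponding group in genus $12$. This bounds its exponent.

Finally apply (3.3) in characteristic $2$. We have $V^6=0$, and $V^4$ has codimension $O(g^2)$. Words of length four with weight outside $\Omega$ involve at most three indices, which gives (2). The weight-$\varepsilon_4$ part of $H^{[4]}$ is spanned by the permutations of $a_1a_2a_3a_4$. Hence $(W_4)_{\varepsilon_4}$ is generated by generic monomials modulo $2$, and therefore over $\mathbb Z$. The non-zero ones are $\delta$-monomials or values of $\sigma$, up to sign, and (1) follows from (3.4). ∎

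**Proposition 3.5.** *For $g\ge15$, we have $W_5=0$.*

*Proof.* The graphs are trivalent, so by (G1) we only need those containing the complete bipartite graph on $\{u,u'\}$ and $\{v,v',v''\}$. We may assume that $v$ has a leg. Up to sign the only monomial is $\langle u,v\rangle$. Apply (G2) to the edge $uv$. One term has new vertices $\tilde u,\tilde v$, with $\tilde u$ joined to $u',v'$, and with $\tilde v$ joined to $v''$ and carrying the leg. The other term is obtained by exchanging $v'$ and $v''$.

If $v'$ and $v''$ have legs, the complement of the new graph is the path $\tilde u,v'',v',\tilde v,u'$. So both terms vanish.

Otherwise $v'$ and $v''$ are joined, and Lemma 3.2 now applies. Put $\kappa=\langle u,v\rangle$. Exchanging $u$ and $u'$ reverses the three vertices $v,v',v''$, so $2\kappa=0$. The new graph is isomorphic to the original one, with parts $\{\tilde u,v''\}$ and $\{\tilde v,v',u'\}$. Thus (G2) reads $\kappa\pm\kappa\pm\kappa=0$, and $\kappa=0$. We conclude by Lemma 3.1. ∎

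### 3.4. Degree three

**Proposition 3.6.** *For $g\ge9$, the kernel of the bracket map $W_3\to\mathsf D_3$ is a finite $2$-group. It has $O(g^3)$ generators and exponent bounded independently of $g$.*

*Proof.* Rationally, $\mathsf D_3=[3,1,1]\oplus[2,1]\oplus[3]$, and the image of $W_3$ is $[3,1,1]\oplus[2,1]$; see [Ha] and [Mo, §6]. We compare this with (3.3). By (G1), only connected graphs contribute.

*Step 1: the modules $\mathcal G_m$.* Let $E_5$ be the multilinear part of $\mathcal T_3$, and let $E_3$ be the multilinear part of $\mathfrak L_3$. Rationally they are the Specht modules of shapes $(3,1,1)$ and $(2,1)$.

A connected graph with five legs is a path $p,c,q$. Orient both edges towards $c$. The monomial $\langle p,c\rangle=\langle q,c\rangle$ then depends only on the underlying tree, and it satisfies AS and IHX. So $\mathcal G_5$ is a quotient of $E_5\otimes\Bbbk$.

For the rest of this step, let $\operatorname{char}\Bbbk\ne2$. A connected graph with three legs is a path with a loop, a path with a double edge, or a triangle. Rules (G4) and (G3) reduce the first two to the third. Take the coherently oriented triangle $u,v,w$ with legs $x,y,z$, and put $t(x,y,z)=\langle u,v\rangle$. The cyclic sum of $t$ vanishes by the Jacobi relation. A reflection reverses three edges and three vertices, so $t(y,x,z)=-t(x,y,z)$. Hence $\mathcal G_3$ is a quotient of $E_3\otimes\Bbbk$.

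There are three connected graphs with one leg.

- For the path $p,c,q$ with two loops, exchanging $p$ and $q$ reverses $c$. So its monomial vanishes.
- The path with a loop and a double edge arises from the previous graph by (G4).
- For the triangle $c,p,q$ with double edge $pq$, one more use of (G4) gives $\langle p,q\rangle=0$, so that $\langle c,p\rangle=\langle c,q\rangle$. Exchanging $p$ and $q$ reverses $c$ and two edges, so $\langle c,p\rangle=-\langle c,q\rangle$.

Hence $\mathcal G_1=0$.

*Step 2: the quotients by traceless tensors.* Let $B_m$ be the quotient of $H^{\otimes m}$ by the lattice of traceless tensors. By Lemma 3.3, $B_m\otimes\Bbbk=(H^{\otimes m}\otimes\Bbbk)/H^{[m]}$. The decomposition of tensor powers in characteristic zero gives
$$\operatorname{rk}B_3=3\cdot2g,\qquad \operatorname{rk}B_5=10\dim H^{[3]}+15\cdot2g.$$
The three contractions map $B_3\otimes\Bbbk$ onto three copies of $H\otimes\Bbbk$, as one sees on generic words. They do so bijectively, by dimension. So $B_3\otimes\Bbbk$ is induced from $\mathfrak S_2$.

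Let $B'\subset B_5\otimes\Bbbk$ be generated by the generic words with three legs. In the same way, the ten contractions map $B'$ onto ten copies of $H^{[3]}$, and the fifteen double contractions map $(B_5\otimes\Bbbk)/B'$ onto fifteen copies of $H\otimes\Bbbk$. Both maps are bijective by dimension. So $B'$ is induced from $\mathfrak S_2\times\mathfrak S_3$, and the quotient is induced from a subgroup of order $8$.

The trees $(x_1|x_ix_jx_k|x_2)$ form a basis of $E_5$, so $E_5$ is free over $\mathfrak S_3$. If $\operatorname{char}\Bbbk\neq2$, Shapiro's lemma now gives
$$\operatorname{Tor}_1^{\Bbbk\mathfrak S_m}(E_m\otimes\Bbbk,B_m\otimes\Bbbk)=0\qquad(m=3,5).$$

*Step 3: odd primes.* Let $\operatorname{char}\Bbbk\ne2$. With tensor products by $E_m$ taken over $\mathfrak S_m$, Step 2 gives
$$\dim E_m\otimes H^{[m]}=\dim(E_m\otimes H^{\otimes m}\otimes\Bbbk)-\dim(E_m\otimes B_m\otimes\Bbbk).$$
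The first space on the right is $\mathcal T_3\otimes\Bbbk$ or $\mathfrak L_3\otimes\Bbbk$. By results of Levine and Conant–Schneiderman–Teichner [FM, Theorem 2.1], the torsion of $\mathcal T_3$ is $H\otimes\mathfrak L_2\otimes\mathbb Z/2$. So the first term has the same value as in characteristic zero. The second term is at least its value in characteristic zero. By (3.3) and Step 1,
$$\dim W_3\otimes\Bbbk\le\dim[3,1,1]+\dim[2,1].$$
The right side is the rank of the image of $W_3$ in $\mathsf D_3$. Hence the kernel is $\operatorname{Tors}W_3$, and it has no odd torsion.

*Step 4: the prime $2$.* In characteristic $2$, the Tor group of Step 2 for $m=5$ has dimension $O(\operatorname{rk}B_5)=O(g^3)$. Using (3.3) for $m=5,3,1$, we get
$$\dim W_3\otimes\Bbbk\le\dim\mathcal T_3\otimes\Bbbk+O(g^3)=\operatorname{rk}W_3+O(g^3).$$
So $\operatorname{Tors}W_3$ has $O(g^3)$ generators.

As $g\geq3$ varies, the groups $W_3$ form an FI-module, with injections of indices acting on letters. It is a quotient of $H^{\otimes9}$, hence finitely generated. Submodules of finitely generated FI-modules over $\mathbb Z$ are finitely generated [CEFN]. So $\operatorname{Tors}W_3$ has bounded exponent. ∎

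## 4. Proofs of Theorems A, B and C

### 4.1. Proof of Theorem A

By (2.1), the images of $\Gamma_4\mathcal I$ in both abelianizations are finite. Choose $\varphi_0,\dots,\varphi_3\in\mathcal I$ whose images under $\tau_1$ are, in order,
$$(a_5|a_1|a_6),\qquad(b_6|a_2|a_1),\qquad(b_1|a_3|a_1),\qquad(b_1|a_4|b_5),$$
and put $\varphi=[\varphi_0,[\varphi_1,[\varphi_2,\varphi_3]]]\in\Gamma_4\mathcal I$. Each of the two inner brackets has a single non-zero gluing, and together they give $(b_6|a_2a_3a_4|b_5)$. The outer bracket has two gluings, so
$$\pm\tau_4(\varphi)=(a_5|a_1a_2a_3a_4|b_5)+(b_6|a_2a_3a_4a_1|a_6).$$
In each of these trees only the two end leaves are dual. Modulo $2$, the contraction of each tree is therefore its middle word plus the reversed word:
$$C\tau_4(\varphi)\equiv a_1a_2a_3a_4+a_4a_3a_2a_1+a_2a_3a_4a_1+a_1a_4a_3a_2.$$
Only the first word is counted by $f_{\varepsilon_4}$. So $F(\varphi)$ is the basis vector of $(\mathbb Z/2)^\Omega$ indexed by $\varepsilon_4$. Applying symplectic signed permutations of the letters gives all the other basis vectors. Thus $F$ is onto on $\Gamma_4\mathcal I$. With Lemma 2.3, this proves the first assertion.

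The lower bounds of [FM, §4.4] are lower bounds for the image of the torsion subgroup under a map $R$. On $\mathcal M[4]$, or on $\widehat{\mathcal M}[4]$, this map is the reduction of $\tau_4$ modulo integral trees. It is thus a homomorphism on the torsion subgroup, and it kills the image of $\Gamma_4\mathcal I$. Its kernel has at least $2^{16\binom g4}$ elements, and the inequalities follow. ∎

### 4.2. A relation coming from separating twists

**Lemma 4.1.** *For $g\ge12$, all $\delta$-monomials vanish in $N_4$.*

*Proof.* Let $t_1,t_2,t_{12}\in A$ be the classes of the twists about standard disjoint curves enclosing the first handle, the second handle, and both. Put $e=t_{12}-t_1-t_2$ and
$$u=a_2\wedge a_1\wedge b_1,\qquad v=a_1\wedge a_4\wedge a_5.$$
The class $u$ is represented by a bounding pair map that lies inside the curve of $t_{12}$ and is disjoint from the curve of $t_1$. So $u$ fixes $t_1$ and $t_{12}$. The class $v$ has a representative supported away from the second handle, so it fixes $t_2$. Therefore
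$$(v-1)(u-1)e=-(u-1)(v-1)t_2=0\in A.\tag{4.1}$$

The Birman–Craggs–Johnson homomorphism vanishes on the product of twists defining $e$. By [Jo], this product lies in the commutator subgroup of the Torelli group of the first three handles. Moreover $\tau_2(e)=\pm(a_1\wedge b_1)(a_2\wedge b_2)$. Hence the class of $e$ in $W_2$ is $\pm[p,q]+z$, where
$$p=a_1\wedge b_1\wedge a_3,\qquad q=b_3\wedge a_2\wedge b_2,$$
and where $z$ involves only the indices $1,2,3$ and satisfies $\tau_2(z)=0$. Since $(d,\tau_2)$ is injective on $W_2$, the element $z$ is $\mathrm{Sp}(H)$-invariant. We may thus write it with the indices $9,10,11$, and the Jacobi relation gives $uz=0$. By (4.1), the element $uv[p,q]\in W_4$ vanishes in $N_4$.

Put
$$r=a_4\wedge a_5\wedge a_6,\quad s=b_6\wedge a_3\wedge a_1,\quad u'=a_2\wedge a_1\wedge a_7,\quad s'=b_7\wedge b_6\wedge a_3.$$
By (3.1), we have $[v,q]=[u,r]=0$, $[v,p]=[r,s]$ and $[u,s]=-[u',s']$ in $W_2$. Two uses of the Jacobi relation give
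$$uv[p,q]=-uq[r,s]=-qr[u,s]=qr[u',s'].$$
Now let $u''=a_8\wedge a_1\wedge a_7$. The generic monomial $qr[u'',s']$ is a star with center $s'$ and no adjacency among its other vertices, and $r$ has no loop. It vanishes in $W_4$, as we saw in the proof of Proposition 3.4. Applying $X_{82}$ to it gives
$$qr[u',s']=(b_3\wedge a_2\wedge b_8)\,r\,[u'',s'].$$
By (G1), the right side is a $\delta$-monomial up to sign. So one $\delta$-monomial vanishes in $N_4$, and the others are its $\mathrm{Sp}(H)$-translates up to sign. ∎

### 4.3. Proofs of Theorems B and C in the bordered case

Let $g\ge12$. By Ershov and He [EH], the module $A$ is nilpotent (see also [Ga, §1.4]), so $A_n=0$ for large $n$. For $n\ge4$, the group $N_n$ is a quotient of $S^{n-4}(U)\otimes W_4$. By Proposition 3.4, $A_4$ is therefore a finite $2$-group. If $g\ge15$, Proposition 3.5 gives $N_n=0$ for all $n\ge5$. Hence $A_5=0$, that is, $\Gamma_5\mathcal I\subset\mathcal K'$.

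Intersect $\operatorname{Tors}A$ with the filtration $A\supset A_2\supset A_3\supset A_4$. The pieces are controlled as follows.

- The group $A/A_2=\mathcal K/[\mathcal I,\mathcal I]$ is an elementary abelian $2$-group of rank $2g^2+g+1$ [Jo].
- The group $N_2$ is torsion-free.
- The map $W_3\to\mathsf D_3$ factors through $N_3$. So $\operatorname{Tors}N_3$ is a quotient of the kernel in Proposition 3.6, and is a $2$-group of order $2^{O(g^3)}$ and bounded exponent.
- The group $A_4$ is a finite $2$-group.

This proves Theorem B.

For $g\ge15$, the group $A_4=N_4$ is the sum of the images of the weight spaces $(W_4)_\lambda$, and has bounded exponent. By Proposition 3.4(1), Lemma 4.1 and symmetry, each $\lambda\in\Omega$ contributes a group of order at most $2$. By Proposition 3.4(2), the other weights together contribute a group of order $2^{O(g^3)}$. Hence $\operatorname{Tors}A$ has bounded exponent, and
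$$\log_2|\operatorname{Tors}A|\le16\tbinom g4+O(g^3).$$
Together with Theorem A, this proves Theorem C. ∎

### 4.4. Proofs of Theorems B and C in the closed case

The inclusion $\Gamma_5\widehat{\mathcal I}\subset\widehat{\mathcal K}'$ is the image of the bordered one. The other assertions follow from §4.3, Theorem A and the next lemma.

**Lemma 4.2.** *For $g\ge6$, the map $\operatorname{Tors}\mathcal K_{\rm ab}\to\operatorname{Tors}\widehat{\mathcal K}_{\rm ab}$ is surjective.*

*Proof.* By (2.1), a torsion class is represented by some $\widehat x\in\widehat{\mathcal M}[4]\cap\ker\widehat d$. Choose a lift $x\in\mathcal M$. After multiplying $x$ by an element of $\Pi$, we may assume that it acts trivially on $\widehat\pi/\Gamma_5\widehat\pi$. If $x\in\mathcal M[k]$ with $k\le3$, then $\tau_k(x)$ belongs to
$$\mathfrak j_k=\{\phi\in\mathsf D_k:\phi(H)\subset\langle\!\langle\omega\rangle\!\rangle\}.$$
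By [Mo, §6], we have $\mathfrak j_1=\mathfrak j_3=0$ and $\mathfrak j_2$ has rank one. The latter is thus generated by the primitive element $[\omega,-]=\pm\tau_2(T_\partial)$. Since $T_\partial$ acts trivially on $\widehat\pi$, multiplying $x$ by a suitable power of $T_\partial$ brings it into $\mathcal M[4]$. Then $\widehat d(\widehat x)=0$ forces $d(x)=0$, and $x$ is torsion in $\mathcal K_{\rm ab}$ by (2.1). ∎

### 4.5. Complements

Since $[\mathcal I,\mathcal K]=\Gamma_3\mathcal I$ [FMS1], we have $J^2A=A_4$ and $J^3A=A_5$. For $g\ge15$, the nilpotency index of $\mathcal K_{\rm ab}$ and of $\widehat{\mathcal K}_{\rm ab}$ is therefore exactly $3$. Rationally it is $2$ [DHP, MSS, FM].

The group $\Gamma_3\mathcal I/\Gamma_4\mathcal I$ is a quotient of $W_3$ by [FMS1]. So Proposition 3.6 shows that, for $g\ge9$, its torsion subgroup is a $2$-group of order $2^{O(g^3)}$. The lower bound of [FMS2] thus has the right order of growth.

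We have not determined the exact order or exponent of $\operatorname{Tors}\mathcal K_{\rm ab}$, and our arguments do not exclude odd torsion for $g\le11$.
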